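\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\newcommand\Z{{\mathbb Z}}
\newcommand\la{\lambda}
\newcommand\be{\beta}
\newcommand\ka{\kappa}
\newcommand\s{\sigma}
\newcommand\ti{\vartheta}
\newcommand\Ti{\Theta}
\newcommand\ov{\overline}
\newcommand\noin{\noindent}
\newcommand\p{{+}}
\newcommand\m{{-}}
\newcommand\ee{{\circ}}
\newcommand\bb{{\bullet}}
\DeclareMathOperator{\IG}{IG}

\begin{document}

\title[Insertion and crystals for theta polynomials]
{Insertion, Knuth relations, and crystals for theta~polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 05E05; Secondary 05E10, 14M15, 14N15}

\begin{abstract}
We construct a Robinson--Schensted correspondence for the theta
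polynomials, which represent the Schubert classes on the symplectic
Grassmannians $\IG(n-k,2n)$. It sends a permutation to a standard
$k$-tableau and a marked chain in the Bruhat order. We prove that its
fibers are the classes generated by the Knuth relations and one further
relation, which involves only the first $2k+2$ letters. In crystal
terms, if the odd operator of the queer crystal acts only on words with
more than $2k+1$ letters equal to $1$ or $2$, then the characters of the
connected components form the basis dual to the theta polynomials. This
places the classical and shifted plactic theories at the two ends of a
single family.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Much of the combinatorics of the type A Grassmannian can be traced to
Schensted's insertion algorithm. Its fibers are the classes of Knuth's
relations, the generating function of each class is a Schur function,
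and the classes index the connected components of the type A crystal on
words. Sagan \cite{Sa} and Worley \cite{W} built a parallel theory for
the Schur $P$- and $Q$-functions, and hence for the Lagrangian
Grassmannian. There one relation is added to Knuth's, namely the
exchange of the first two letters, and the crystal acquires one odd
operator \cite{GJKKK}.

Between these two cases lie the Grassmannians $\IG(n-k,2n)$ of
non-maximal isotropic subspaces. Their Schubert classes are represented
by the theta polynomials $\Ti_\la$ of Buch, Kresch, and Tamvakis
\cite{BKT2}, indexed by $k$-strict partitions $\la$. Tamvakis \cite{T1}
introduced $k$-tableaux and used raising operators to write $\Ti_\la$ as
a sum over tableaux. His proof involves no insertion algorithm, and two
features of the subject stand in the way of the usual ones. The Pieri
rule produces diagrams which need not contain the original diagram, and
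the relevant Weyl group elements are not fully commutative. In this
article we construct the insertion algorithm, the Knuth relations, and
the crystal for every $k$.

Let $\ti(t)=\sum_r\ti_rt^r$ be the generating series of the special
theta polynomials, and define the {\em dual theta functions} $\Ti^*_\la$
by the Cauchy identity
\begin{equation}
\label{cauchy}
\prod_{i\geq 1}\ti(z_i)=\sum_\la \Ti_\la\,\Ti^*_\la(z).
\end{equation}
The structure constants of the theta polynomials are those of the
coproduct on the $\Ti^*_\la$. For $k=0$ the $\Ti^*_\la$ are the Schur
$P$-functions, and for $|\la|\leq 2k+1$ they are Schur functions.

Consider words with distinct letters. Let $\equiv_k$ be the equivalence
relation generated by the Knuth relations together with
\begin{equation}
\label{Trel}
t\,A\,B\,v\ \equiv_k\ A\,t\,B\,v .
\end{equation}
Here $A$ and $B$ are decreasing words, possibly empty, with $2k+1$
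letters in total, the letter $t$ exceeds all the letters of $A$ and $B$,
and $v$ is arbitrary. Our main result, contained in Theorems \ref{rsk},
\ref{genthm}, and \ref{knuththm}, is that {\em the classes of $\equiv_k$
are the fibers of an insertion algorithm with values in the standard
$k$-tableaux, and a class of shape $\la$ has generating function
$\Ti^*_\la$}. When $k=0$, relation (\ref{Trel}) exchanges the first two
letters. On words of length at most $2k+1$ it is vacuous.

The crystal form of the result is Theorem \ref{crystalthm}. Take the
queer crystal on words, and erase each odd edge whose endpoints have at
most $2k+1$ letters in $\{1,2\}$. The components that remain have the
characters $\Ti^*_\la$. Thus the Schubert bases for all values of $k$
can be read from one graph, by varying a threshold.

The proof rests on an embedding of standard $k$-tableaux into standard
shifted tableaux of skew shape, with inner shape $(2k,2k-2,\ldots,2)$.
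We show that Sagan--Worley insertion preserves the image of this
embedding. Its recording tableaux then lift to marked chains in the
Bruhat order, and these include the steps at which the $k$-strict
diagram fails to contain its predecessor.

Pairing the weak and strong orders in an insertion algorithm is an idea
of Lam, Lapointe, Morse, and Shimozono \cite{LLMS}. Lam and Shimozono
\cite{LS} showed that these orders give dual graded graphs for any
Kac--Moody algebra, and recovered Sagan--Worley insertion in this way.
Fomin's theory \cite{Fo}, whose method of local rules we follow, then
produces a bijection from any choice of bumping rule, but says nothing
about its fibers. Insertion into skew shapes goes back to Sagan and
Stanley \cite{SS}, and quasisymmetric functions of Bruhat chains to
Bergeron and Sottile \cite{BS}. Huang and Pylyavskyy \cite{HP} have an
insertion algorithm for type A Schubert polynomials. To our knowledge,
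the embedding, the relation (\ref{Trel}), and the truncated crystal are
new.

We do not solve the main open problem in this area, which is to find a
positive rule for every product $\Ti_\la\Ti_\mu$. Theorem \ref{prodthm}
gives a rule in the style of Lascoux and Sch\"utzenberger when
$\la_1+\la_2\leq 2k+1$ and $\mu$ is arbitrary. That rule is new in form
only, since these products can also be computed from the transition
trees of \cite{T2}. The obstacle to the general case is explained in
\S\ref{final}. As in \cite{T1}, we work in type C throughout.

Section \ref{prelims} sets up the embedding and states the facts on
shifted insertion that we use. The algorithm is constructed in
\S\ref{insertion}, and its generating functions are computed in
\S\ref{genfns}. In \S\ref{relations} we determine its fibers and deduce
the results on crystals.

\section{Theta polynomials and shifted tableaux}
\label{prelims}

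\subsection{Theta polynomials and their duals}

Fix $k\geq 0$, and let $x=(x_1,x_2,\ldots)$ and $y=(y_1,\ldots,y_k)$. Put
\[
\ti(t)=\sum_{r\geq 0}\ti_r t^r=
\prod_{i\geq 1}\frac{1+x_it}{1-x_it}\,\prod_{j=1}^k(1+y_jt).
\]
A partition is {\em $k$-strict} if no part greater than $k$ is repeated.
For such a partition $\la$, the theta polynomial is
\[
\Ti_\la=\prod_{i<j}(1-R_{ij})
\prod_{i<j,\ \la_i+\la_j>2k+j-i}(1+R_{ij})^{-1}\ \ti_\la ,
\]
where the $R_{ij}$ are Young's raising operators. The $\Ti_\la$ form a
basis of $\Z[\ti_1,\ti_2,\ldots]$, and we write
$\Ti_\la\Ti_\mu=\sum_\nu c_{\la\mu}^\nu\Ti_\nu$.

We need the following consequences of the Pieri rule; see \cite{BKT1,
BKT2} or \cite[\S 3]{T1}. For any partition $\eta$, the product
$\ti_\eta$ involves only those $\Ti_\la$ such that $\la$ dominates
$\eta$, and so has no more rows than $\eta$. If $\eta$ is $k$-strict,
then $\Ti_\eta$ occurs in $\ti_\eta$ with coefficient one.

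By (\ref{cauchy}), the coefficient of $z^\alpha$ in $\Ti^*_\la$ is the
coefficient of $\Ti_\la$ in $\ti_\alpha$. Since the $\ti_\alpha$ span the
ring, the $\Ti^*_\la$ are linearly independent symmetric functions.
Splitting the variables $z$ into two sets gives
\begin{equation}
\label{coprod}
\Ti^*_\nu(z,z')=\sum_{\la,\mu}c_{\la\mu}^\nu\,\Ti^*_\mu(z)\,\Ti^*_\la(z').
\end{equation}
Set $S_\eta=\det(\ti_{\eta_i+j-i})$. The left side of (\ref{cauchy})
equals $\sum_\eta S_\eta\, s_\eta(z)$, so the coefficient of $s_\eta$ in
$\Ti^*_\la$ is the coefficient of $\Ti_\la$ in $S_\eta$. Note that
$\Ti_\la=S_\la$ if $\la_1+\la_2\leq 2k+1$.

\subsection{Strings}

Each $k$-strict partition $\la$ corresponds to a $k$-Grassmannian signed
permutation
\[
w_\la=(b_k,\ldots,b_1,\ov{\zeta}_1,\ldots,\ov{\zeta}_r,\ldots)
\]
of length $|\la|$. Here $b_k<\cdots<b_1$, the strict partition $\zeta$
is the part of $\la$ to the right of column $k$, and the omitted entries
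are positive and increasing. For $i\leq k$, column $i$ of $\la$ has
\begin{equation}
\label{columns}
b_i+i-k-1+\#\{j\ |\ \zeta_j>b_i\}
\end{equation}
boxes \cite[\S 6.2]{T1}.

The {\em string} of $\la$ is the infinite word with $0$ in the sites
$b_i$, with $\m$ in the sites $\zeta_j$, and with $\p$ in all other
sites. Every word with exactly $k$ zeros and finitely many letters $\m$
arises once. We identify $\la$ with its string, and usually omit the
final run of letters $\p$. The empty partition is $0^k$.

Order the letters by $\m<0<\p$. For $a\geq 1$, we have
$\ell(s_aw)>\ell(w)$ exactly when $w^{-1}(a)<w^{-1}(a+1)$. The covers of
the left weak order on $k$-Grassmannian elements are therefore the
following moves, which we call {\em steps}. The step $s_0$ changes a
$\p$ in the first site to $\m$. For $a\geq 1$, the step $s_a$ exchanges
the letters in sites $a$ and $a+1$, provided that they are strictly
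increasing.

By \cite[\S 6.3]{T1}, the standard $k$-tableaux of shape $\la$ are in
bijection with the reduced words $s_{a_d}\cdots s_{a_1}$ for $w_\la$. We
identify such a tableau with the path of steps $s_{a_1},\ldots,s_{a_d}$
from $\emptyset$ to $\la$. In what follows, a {\em $k$-tableau} is such
a path with its steps labelled by increasing positive integers, called
its {\em entries}. It is standard if the entries are $1,\ldots,d$.

For a sequence $v=(v_1,\ldots,v_d)$ of integers with no two neighbors
equal, define
\[
L(v\,;z)=\sum z_{i_1}\cdots z_{i_d}\qquad\text{and}\qquad
K(v\,;x)=\sum 2^{\#\{i_1,\ldots,i_d\}}\,x_{i_1}\cdots x_{i_d}.
\]
Both sums run over $i_1\leq\cdots\leq i_d$. In the first we require
$i_t<i_{t+1}$ at each {\em descent} $v_t>v_{t+1}$. In the second we
require $i_{t-1}<i_{t+1}$ at each {\em peak} $v_{t-1}<v_t>v_{t+1}$.

\begin{lemma}
\label{thetalem}
For any $k$-strict partition $\la$ of $d$, we have
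\[
\Ti_\la=\sum_{(a_1,\ldots,a_d)}\ \sum_j\,
L(a_1,\ldots,a_j\,;y)\,K(a_{j+1},\ldots,a_d\,;x).
\]
The first sum is over the standard $k$-tableaux of shape $\la$, and the
second is over all $j\geq 0$ such that $a_1,\ldots,a_j$ are positive.
\end{lemma}
\begin{proof}
The tableau formula of \cite[\S\S 5.4, 6.3]{T1} reads
$\Ti_\la=\sum_\mu F_{w_\la w_\mu^{-1}}(x)\,s_{\mu'}(y)$, summed over all
$\mu$ below $\la$ in the weak order. The type C Stanley function $F_w$
equals $F_{w^{-1}}$, and is the sum of $K(a\,;x)$ over the reduced words
$a$ for $w$ \cite{BH}.

The factor $s_{\mu'}(y)$ vanishes unless $\mu_1\leq k$, that is, unless
the paths to $\mu$ avoid $s_0$. Each step of such a path moves a zero to
the right. List in row $i$ the times at which the $i$-th zero from the
right moves. By (\ref{columns}), this is a bijection from the paths to
$\mu$ onto the standard Young tableaux of shape $\mu'$, and it preserves
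descents. Hence $s_{\mu'}(y)$ is the sum of $L(a_1,\ldots,a_j\,;y)$ over
these paths.
\end{proof}

\subsection{Beads}

We picture a strict partition as a row of positions $1,2,\ldots$, with a
bead $\bb$ at each part and a gap $\ee$ elsewhere. The {\em content} of
the box in row $r$ and column $c$ of a shifted diagram is $c-r$. Adding
a box of content $c>0$ moves a bead from position $c$ to position $c+1$.
Adding a box of content $0$ creates a bead in position $1$.

\begin{defn}
For a string $\la$, let $\ka(\la)$ be the strict partition obtained by
the substitutions
\[
\p\ \mapsto\ \ee\,,\qquad \m\ \mapsto\ \bb\,,\qquad 0\ \mapsto\ \ee\bb\,.
\]
Put $\s=\ka(\emptyset)=(2k,2k-2,\ldots,2)$.
\end{defn}

The map $\ka$ is not injective on strings. For example, $\p\m\,0$ and
$0\,\p\m$ have the same image.

Let $Z(a)$ be the number of zeros in the first $a$ sites of $\la$.
Inspection of the three increasing pairs $\m\p$, $\m0$, and $0\p$ shows
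that a step $s_a$ adds to $\ka(\la)$ a single box, of content $a+Z(a)$.
A $k$-tableau $U$ of shape $\la$ therefore gives a shifted tableau
$\ka(U)$ of shape $\ka(\la)/\s$. Since $a+Z(a)$ is strictly increasing
in $a$, the tableau $\ka(U)$ determines $U$.

The step $s_a$ does not change $Z(a')$ for $a'\neq a$. So if two
consecutive steps $s_a$, $s_{a'}$ add boxes of contents $c$, $c'$, then
\begin{equation}
\label{order}
a<a'\quad\text{if and only if}\quad c<c'.
\end{equation}

\subsection{Sagan--Worley insertion}
\label{swsec}

All words in this subsection have distinct letters. To insert a letter
into a shifted tableau, one bumps by rows, starting from the first row,
until the process stops or a diagonal entry is displaced. In the latter
case one continues by columns, starting from the next column. The new
box is {\em primed} if column bumping took place, and {\em unprimed}
otherwise.

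A {\em marked box} is a box which is primed or unprimed, where diagonal
boxes are always unprimed. The {\em index} $\pi(\be)$ of a marked box
$\be$ of content $c$ is $c$ if $\be$ is primed, and $-c$ if it is
unprimed. Inserting the letters of a word $v$ in turn produces a shifted
tableau and a sequence $\be_1,\be_2,\ldots$ of marked boxes. We use the
following facts.

\medskip
\noin (S1) Two words have the same insertion tableau if and only if they
are related by Knuth moves and exchanges of the first two letters
\cite{Sa, W}.

\medskip
\noin (S2) We have $v_i>v_{i+1}$ if and only if
$\pi(\be_i)<\pi(\be_{i+1})$ \cite{Sa, W}.

\medskip
\noin (S3) Suppose that $t-1$, $t$, $t+1$ occur in $v$. Then $t$ stands
to the right of both $t-1$ and $t+1$ if and only if, in the insertion
tableau, its content exceeds both of theirs. Indeed, the first condition
is invariant under the moves in (S1), and the claim is clear for the row
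reading word of a tableau.

\medskip
\noin (S4) Suppose that $\pi(\be_i)$ lies strictly between
$\pi(\be_{i+1})$ and $\pi(\be_{i+2})$. By (S2), a Knuth move applies to
$v_iv_{i+1}v_{i+2}$. This move affects the sequence of marked boxes as
follows. If $\be_{i+1}$ and $\be_{i+2}$ are not adjacent, they change
places in the sequence. If they are adjacent, they keep their places and
both marks are reversed.

\medskip
Statement (S4) is a case of Marberg's description \cite{M} of the effect
of Knuth moves on shifted recording tableaux, in terms of the
involutions of Assaf \cite{A}. It is phrased there with the shifted
reading word, which lists three consecutive boxes of distinct indices in
order of decreasing index. Note that two consecutive boxes are adjacent
exactly when their contents differ by one.

We also use the local form of the algorithm \cite{Fo}. Insert a letter
$t$ into the part of a tableau with entries at most $s$, and follow the
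new marked box $\be$ as $s$ increases from $t$. At first $\be$ is the
addable marked box of least index. When $s$ reaches an entry lying in a
box other than $\be$, nothing changes. When $s$ reaches an entry lying
in $\be$, that entry is bumped to the end of the next row or column. The
new marked box is then {\em the addable marked box of least index
greater than $\pi(\be)$}.

\section{The insertion algorithm}
\label{insertion}

\subsection{Marked covers}

\begin{defn}
A {\em marked cover} $\mu\to\nu$ is one of the following changes in
consecutive sites of a string, together with the indicated mark. Here
$j\geq 0$.
\[
\begin{array}{lll}
\text{(a)} & \p\ \to\ \m\ \text{ in the first site}\quad & \text{unprimed;}\\[2pt]
\text{(b)} & \m\p\ \to\ \p\m & \text{unprimed or primed;}\\[2pt]
\text{(c)} & 0\,\m^j\,\p\ \to\ \p\,\m^j\,0 & \text{unprimed;}\\[2pt]
\text{(d)} & \m\,\p^j\,0\ \to\ 0\,\p^j\,\m & \text{primed.}
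\end{array}
\]
A cover of type (c) or (d) with $j>0$ is a {\em jump}. All other covers
are steps, and are called {\em simple}. A {\em marked chain} is a
sequence of consecutive marked covers.
\end{defn}

In terms of beads, (c) and (d) read
\[
\ee\bb\,\bb^j\,\ee\ \to\ \ee\,\bb^j\,\ee\bb\qquad\text{and}\qquad
\bb\,\ee^j\,\ee\bb\ \to\ \ee\bb\,\ee^j\,\bb .
\]
So every marked cover adds one marked box to $\ka(\mu)$, and therefore
has an index.

The bead which arrives belongs to a letter $\m$ of $\nu$ in types (a)
and (b), and to a letter $0$ of $\nu$ in types (c) and (d). In the last
two types, the mark and the neighboring letters determine the type and
the value of $j$. Hence {\em a marked cover ending at $\nu$ is determined
by its marked box}.

The simple covers are attached to the maximal runs of equal signs in
$\nu$. Each finite run of letters $\p$ carries, at its right end, an
unprimed cover ending at $\nu$. Each run of letters $\m$ carries, at its
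left end, a cover ending at $\nu$ which is primed or of type (a). These
are all the simple covers ending at $\nu$. Likewise, the simple covers
starting at $\nu$ are the unprimed ones at the left ends of the runs of
$\p$, including the infinite run, and the primed ones at the right ends
of the runs of $\m$.

\subsection{The local rules}

Let $*$ be an extra symbol, of index $-\infty$, attached to the infinite
run of $\nu$. If $\be$ is $*$ or a simple cover ending at $\nu$, let
$\be^+$ be the simple cover starting at $\nu$ which is attached to the
same run.

\begin{lemma}
\label{bump}
The map $\be\mapsto\be^+$ is a bijection onto the set of simple covers
starting at $\nu$. The marked box of $\be^+$ is the addable marked box of
$\ka(\nu)$ of least index greater than $\pi(\be)$.
\end{lemma}
\begin{proof}
The first claim follows from the description of simple covers by runs.
Let $\be$ have content $c$. If it is attached to a run of $\p$, then all
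positions from the start of that run up to $c$ are gaps. The next addable
box to the left is therefore the box of $\be^+$. The same argument
applies to $*$.

If $\be$ is attached to a run of $\m$, then all positions from $c+1$ to
the end of that run hold beads, and the following position is a gap. So
the next addable box to the right is the box of $\be^+$.
\end{proof}

\begin{lemma}
\label{pass}
Let $\be:\mu\to\mu'$ be a marked cover, and let $s_a:\mu\to\nu$ be a
step with $\nu\neq\mu'$. Then $s_a$ is also a step $\mu'\to\nu'$, and
there is a marked cover $\be':\nu\to\nu'$ with the same mark as $\be$.

If $\be$ and the step $\mu\to\nu$ add different boxes, then $\be'$ has
the same box as $\be$. Otherwise, $\be'$ has the addable marked box of
$\ka(\nu)$ of least index greater than $\pi(\be)$.

Every pair consisting of a marked cover $\nu\to\nu'$ and a step
$\mu'\to\nu'$, with $\mu'\neq\nu$, arises in this way exactly once.
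\end{lemma}
\begin{proof}
If the two moves involve disjoint sets of sites, then they commute, and
they add different boxes which do not depend on their order.

Suppose that the sites overlap. No step begins with a pair $\p\,\cdot$ or
$\cdot\,\m$, and $s_0$ requires a letter $\p$ in the first site. Since
$\nu\neq\mu'$, this excludes types (a) and (b) for $\be$. It leaves four
cases, each with $j\geq 0$:
\[
\begin{array}{llll}
\ \ \mu & \ \ \mu' & \ \ \nu & \ \ \nu' \\ \hline
\m\,0\,\m^j\,\p\quad & \m\,\p\,\m^j\,0\quad & 0\,\m^{j+1}\,\p\quad & \p\,\m^{j+1}\,0\\[2pt]
\m\,\p^j\,0\,\p & 0\,\p^j\,\m\,\p & \m\,\p^{j+1}\,0 & 0\,\p^{j+1}\,\m\\[2pt]
0\,\m^{j+1}\,\p & \p\,\m^{j+1}\,0 & 0\,\m^j\,\p\,\m & \p\,\m^j\,0\,\m\\[2pt]
\m\,\p^{j+1}\,0 & 0\,\p^{j+1}\,\m & \p\,\m\,\p^j\,0 & \p\,0\,\p^j\,\m
\end{array}
\]
In each row, $\mu'\to\nu'$ is the step $s_a$, and $\nu\to\nu'$ is a cover
of the same type as $\be$. In the first two rows the two moves from $\mu$
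displace different beads, and $\be'$ displaces the same bead as $\be$. In
the last two rows they add the same box, and $\pi(\be')=\pi(\be)+1$. This
proves the first two assertions.

For the converse, consider a step into $\nu'$ which overlaps a cover
$\nu\to\nu'$ and does not start at $\nu$. No step ends with a pair
$\cdot\,\p$ or $\m\,\cdot$, and $s_0$ ends with $\m$ in the first site.
So the cover has type (c) or (d). For the pattern $\p\,\m^j\,0$, the step
ends either with its initial pair $\p\m$ or with a pair $0\,\m$ at its
right end. These are rows one and three. For the pattern $0\,\p^j\,\m$,
the step ends either with its final pair $\p\m$ or with a pair $\p\,0$ at
its left end. These are rows two and four.
\end{proof}

\subsection{The correspondence}

Let $U$ be a $k$-tableau with path $\mu^0\to\cdots\to\mu^d$ and entries
$t_1<\cdots<t_d$. Let $t$ be a new positive integer, which exceeds
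exactly $r$ of these entries. We define marked covers
$\be^i:\mu^i\to\nu^i$ for $r\leq i\leq d$ as follows.

Take $\be^r=*^+$. For $i>r$, if $\nu^{i-1}\neq\mu^i$, let $\be^i$ be the
cover given by Lemma \ref{pass}. If $\nu^{i-1}=\mu^i$, then $\be^{i-1}$
is simple, and we put $\be^i=(\be^{i-1})^+$. In both cases
$\nu^{i-1}\to\nu^i$ is a step. Define $U\leftarrow t$ to be the
$k$-tableau with path
\[
\mu^0\to\cdots\to\mu^r\to\nu^r\to\cdots\to\nu^d
\]
and entries $t_1,\ldots,t_r,t,t_{r+1},\ldots,t_d$. The insertion is {\em
recorded} by the marked cover $\be^d$.

\begin{prop}
\label{onestep}
The map $(U,t)\mapsto(U\leftarrow t,\be^d)$ is a bijection onto the set
of pairs consisting of a $k$-tableau and a marked cover ending at its
shape.

Fill $\s$ with nonpositive integers so as to form a shifted tableau. Then
$\ka(U\leftarrow t)$ is the Sagan--Worley insertion of $t$ into $\ka(U)$,
and its new marked box is that of $\be^d$.
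\end{prop}
\begin{proof}
The second statement follows from Lemmas \ref{bump} and \ref{pass} and
the local form of the algorithm in \S\ref{swsec}.

To invert the map, process the steps of the given tableau from last to
first, carrying a marked cover with the same endpoint as the current
step. If the cover and the step have different starting points, apply
the last part of Lemma \ref{pass}. Otherwise the cover equals $\gamma^+$
for a unique $\gamma$. If $\gamma=*$, the current entry is $t$, and we
stop. If not, $\gamma$ is the previous cover, and it also gives the
corresponding step of $U$. The process must stop, since no marked cover
ends at $\emptyset$.
\end{proof}

From now on, a {\em word} has distinct positive letters, unless we say
otherwise. For a word $u$, let $P(u)$ be the result of inserting its
letters in turn into the empty $k$-tableau. Let $Q(u)$ be the marked
chain which records these insertions. For any marked chain $T$, write
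$\pi(T)$ for its sequence of indices.

\begin{thm}
\label{rsk}
The map $u\mapsto(P(u),Q(u))$ is a bijection from $S_d$ onto the set of
pairs consisting of a standard $k$-tableau with $d$ entries and a marked
chain from $\emptyset$ to its shape. It has the following properties.

\smallskip
\noin {\em (a)} Knuth equivalent words have the same tableau $P(u)$.

\smallskip
\noin {\em (b)} The ascents of $u$ are the descents of $\pi(Q(u))$.

\smallskip
\noin {\em (c)} The entries at most $j$ in $P(u)$ form the insertion
tableau of the subword of letters at most $j$.
\end{thm}
\begin{proof}
Bijectivity follows by iterating Proposition \ref{onestep}. Let $u_0$ be
the row reading word of the filling of $\s$. Then $\ka(P(u))$ is the
positive part of the Sagan--Worley tableau of $u_0u$. Parts (a) and (b)
are therefore (S1) and (S2). Part (c) is clear from the construction.
\end{proof}

\begin{example}
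\label{ex1}
Let $k=1$, so that $\s=(2)$. The word $3421$ is recorded by the chain
\[
0\ \to\ \p\,0\ \to\ \p\p\,0\ \to\ \m\p\,0\ \to\ 0\,\p\m ,
\]
with indices $-2,-3,0,1$. As partitions, these are $\emptyset$, $(1)$,
$(1,1)$, $(2,1)$, $(4)$. The last cover is a jump, and $(4)$ does not
contain $(2,1)$. The tableau $P(3421)$ is the path $s_1,s_0,s_1,s_2$, and
its image under $\ka$ is
\[
\begin{array}{cccc}
\cdot & \cdot & 1 & 4\\
      & 2     & 3 &
\end{array}
\]
The other words with this insertion tableau are $3241$, $3214$, and
$4321$. Their indices are $(-2,0,-3,1)$, $(-2,0,1,-3)$, and
$(-2,0,1,3)$, respectively.
\end{example}

\section{Generating functions and products}
\label{genfns}

\subsection{}
For $k$-strict partitions $\mu$ and $\nu$, define
\[
G_{\nu/\mu}(z)=\sum_T L(\pi(T)\,;z),
\]
summed over all marked chains $T$ from $\mu$ to $\nu$. Put
$G_\nu=G_{\nu/\emptyset}$. If $u$ is a word, let $-u$ denote its
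negative, so that the descents of $-u$ are the ascents of $u$.

\begin{thm}
\label{genthm}
For all $k$-strict partitions $\mu$ and $\nu$, we have
\begin{equation}
\label{skeweq}
G_{\nu/\mu}=\sum_\la c_{\la\mu}^\nu\,\Ti^*_\la .
\end{equation}
In particular, for every $k$-tableau $U$ of shape $\la$,
\begin{equation}
\label{classeq}
\sum_{P(u)=U}L(-u\,;z)=G_\la(z)=\Ti^*_\la(z).
\end{equation}
\end{thm}
\begin{proof}
The ordinary Robinson--Schensted correspondence and the dual Cauchy
identity give
\[
\sum_{d\geq 0}\ \sum_{u\in S_d}L(-u\,;z)\,L(u^{-1};y,x)
=\prod_i\ \sum_r e_r(y,x)\,z_i^r .
\]
The map $L(v\,;x)\mapsto K(v\,;x)$ is a ring homomorphism on
quasisymmetric functions \cite{Ste}. It sends $\sum_r e_r(x)t^r$ to
$\prod_i(1+x_it)/(1-x_it)$. Applying it in the variables $x$, and writing
$v=u^{-1}$, we obtain
\begin{equation}
\label{bigsum}
\prod_i\ti(z_i)=\sum_{d\geq 0}\ \sum_{u\in S_d}L(-u\,;z)\sum_{j=0}^d
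L(v_1,\ldots,v_j\,;y)\,K(v_{j+1},\ldots,v_d\,;x).
\end{equation}

Fix $u$, and let $(a_1,\ldots,a_d)$ be the path of $P(u)$. By (S3) and
(\ref{order}), the sequences $a$ and $v$ have the same peaks. Next fix
$j$, and let $Y$ be the ordinary Schensted tableau of the subword of $u$
formed by the letters at most $j$.

Suppose first that $Y$ has at most $k$ rows. The first $k$ diagonal boxes
belong to $\s$, so the shifted insertion of this subword involves only
row bumping, and it produces the rows of $Y$. Hence $a_1,\ldots,a_j$ are
positive, and this sequence has the same descents as $v_1,\ldots,v_j$.

Suppose instead that $Y$ has more than $k$ rows. Then some letter at most
$j$ reaches row $k+1$, so one of $a_1,\ldots,a_j$ is zero. Moreover
$v_1,\ldots,v_j$ has at least $k$ descents (and $j>0$), so
$L(v_1,\ldots,v_j\,;y)=0$.

The inner sum in (\ref{bigsum}) is thus the contribution of $P(u)$ to
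Lemma \ref{thetalem}. By Theorem \ref{rsk}, the right side of
(\ref{bigsum}) equals $\sum_\la\Ti_\la G_\la(z)$. Comparison with
(\ref{cauchy}) proves (\ref{classeq}).

Finally, cutting a chain in two gives
$G_\nu(z,z')=\sum_\mu G_\mu(z)\,G_{\nu/\mu}(z')$. Equation (\ref{skeweq})
follows from (\ref{coprod}) and the linear independence of the
$\Ti^*_\mu$.
\end{proof}

Taking one variable $z$ in (\ref{skeweq}) gives a form of the Pieri rule
of \cite{BKT1} in which no powers of two appear explicitly. The case
$p=1$ shows that the marked covers are the terms of the Chevalley
formula, counted with multiplicity.

\begin{cor}
The coefficient of $\Ti_\nu$ in $\ti_p\,\Ti_\mu$ is the number of marked
chains of length $p$ from $\mu$ to $\nu$ whose indices increase.
\end{cor}

\begin{example}
Let $k=1$ and $\mu=(2,1)=\m\p\,0$. There are two increasing chains from
$\mu$ to $(6)=0\,\p\p\p\m$, with indices $(-4,1,5)$ and $(1,4,5)$. There
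are four to $(5,1)=\p\,0\,\p\m$, with indices $(-4,\pm 1,2)$ and
$(\pm 1,2,4)$. This agrees with the terms $2\,\Ti_6+4\,\Ti_{51}$ in the
expansion of $\ti_3\,\Ti_{21}$ found in \cite[\S 3.2]{T1}.
\end{example}

\subsection{}
By Theorem \ref{rsk}(a), we may insert an ordinary Young tableau $Y$ with
distinct entries into a $k$-tableau, using any word in its Knuth class.

\begin{thm}
\label{prodthm}
Fix a standard $k$-tableau $U$ of shape $\nu$, and let $\eta$ be any
partition. The coefficient of $\Ti_\nu$ in $S_\eta\,\Ti_\mu$ is the
number of factorizations
\[
U=U'\leftarrow Y,
\]
where $U'$ is a $k$-tableau of shape $\mu$ and $Y$ is a Young tableau of
shape $\eta'$. In particular, this number equals $c_{\eta\mu}^\nu$
whenever $\eta_1+\eta_2\leq 2k+1$.
\end{thm}
\begin{proof}
By Proposition \ref{onestep}, the marked chains from $\mu$ to $\nu$
correspond to the pairs $(U',u)$ such that $U'$ has shape $\mu$ and
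$U'\leftarrow u=U$. Hence $G_{\nu/\mu}$ is the sum of $L(-u\,;z)$ over
these pairs. For fixed $U'$, the words $u$ form a union of Knuth classes,
and a class of shape $\eta'$ contributes $s_\eta(z)$. On the other hand,
by (\ref{skeweq}), the coefficient of $s_\eta$ in $G_{\nu/\mu}$ is the
coefficient of $\Ti_\nu$ in $S_\eta\,\Ti_\mu$.
\end{proof}

\section{Knuth relations and crystals}
\label{relations}

\subsection{}
We begin with the shapes responsible for relation (\ref{Trel}). For
$0\leq i\leq k$, formula (\ref{columns}) gives
\begin{equation}
\label{critical}
0^i\,\p\m\,0^{k-i}=(k+i+2,\,k-i),\qquad
0^i\,\m\p\,0^{k-i}=(k+i+1,\,k-i).
\end{equation}
Call the shapes on the left {\em critical}. They are all the $k$-strict
partitions of $2k+2$ with at most two rows. Exactly one step ends at a
critical shape, and it starts at the shape displayed beside it.

\begin{lemma}
\label{tworuns}
Let $u$ be a word with $2k+2$ letters and at most one ascent. Then $P(u)$
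has a critical shape, and it is determined by the subword of $u$ obtained
by deleting the largest letter.
\end{lemma}
\begin{proof}
Let $\la$ be the shape of $P(u)$. Since $L(-u\,;z_1,z_2)\neq 0$, equation
(\ref{classeq}) shows that $\Ti^*_\la(z_1,z_2)\neq 0$. So $\Ti_\la$
occurs in some product $\ti_a\ti_b$, and $\la$ has at most two rows. It
is therefore critical.

By Theorem \ref{rsk}(c), the subword determines all the steps of $P(u)$
except the last. In particular it determines the integer $i$ in
(\ref{critical}), and hence the last step as well.
\end{proof}

\begin{thm}
\label{knuththm}
For any two words $u$ and $u'$, we have $P(u)=P(u')$ if and only if
$u\equiv_k u'$.
\end{thm}
\begin{proof}
Knuth moves preserve $P$ by Theorem \ref{rsk}(a). The words $tAB$ and
$AtB$ in (\ref{Trel}) have the same insertion tableau by Lemma
\ref{tworuns}. So $u\equiv_k u'$ implies $P(u)=P(u')$.

For the converse, fix a nonempty $k$-tableau $U$ of shape $\nu$, and use
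induction on $|\nu|$. For each marked cover $\be$ ending at $\nu$, let
$\mathcal F_\be$ be the set of words $u$ such that $P(u)=U$ and $Q(u)$
ends with $\be$. By Proposition \ref{onestep}, all these words have the
same last letter, and their remaining letters have the same insertion
tableau. By induction, they are all equivalent.

Let $\approx$ be the equivalence relation on these covers generated by
declaring $\be\approx\gamma$ whenever a Knuth move carries a word of
$\mathcal F_\be$ into $\mathcal F_\gamma$. We will show that $\approx$
has one class, or at most two if $\nu$ is critical.

Any marked chain ending at $\nu$ can be extended back to $\emptyset$, and
is then the recording chain of a word with insertion tableau $U$. So (S4)
yields the following principle.

\medskip
\noin ($\dagger$) Let $\be_1,\be_2,\be_3$ be a marked chain ending at
$\nu$, with $\pi(\be_1)$ strictly between $\pi(\be_2)$ and $\pi(\be_3)$.
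If the boxes of $\be_2$ and $\be_3$ are not adjacent, then $\be_3$ is
equivalent to the cover ending at $\nu$ whose marked box is that of
$\be_2$. If they are adjacent, then $\be_3$ is equivalent to the cover
ending at $\nu$ with the same box as $\be_3$ and the opposite mark.

\medskip
We call $\be_1$ a {\em witness}. Witnesses will come from two
observations, both read off from the bead picture.

\medskip
\noin (i) Suppose that a string has a letter $\m$ with its bead in
position $c$. The cover ending at that string which is attached to the
run of this letter has index equal to the last gap before $c$, or $0$ if
there is no such gap. In particular, its index lies in $[0,c)$.

\medskip
\noin (ii) Suppose that a string has a letter $\p$ in position $c$, and
that the first bead after $c$ is in position $c'$. The cover ending at
that string which is attached to the run of this letter has index
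$-(c'-1)$.

\medskip
\noin {\em Step 1. Every jump is equivalent to a simple cover.}
Let $\be_3$ be a jump, and let $c$ be the first bead position occupied by
its sites. If it has type (c), precede it by a primed cover $\be_2$:
\[
\m\,0\,\m^{j-1}\,\p\ \to\ 0\,\m^j\,\p\ \to\ \p\,\m^j\,0 .
\]
The two indices are $c$ and $-(c+j+1)$. If it has type (d), precede it by
an unprimed cover $\be_2$:
\[
\m\,\p^{j-1}\,0\,\p\ \to\ \m\,\p^j\,0\ \to\ 0\,\p^j\,\m .
\]
The two indices are $-(c+j+1)$ and $c$.

In both cases the initial string has a letter $\m$ in position $c$, so
(i) supplies a witness. The two boxes are not adjacent, because $j>0$. By
($\dagger$), the jump is equivalent to a cover of type (b) at the pair
$\p\m$ in $\nu$.

\medskip
\noin {\em Step 2. The unprimed simple covers are all equivalent.}
Take two of them, of contents $c'<c$, where type (a) is allowed. They
involve disjoint sites, and their boxes are not adjacent. Undo both. The
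resulting string has a letter $\p$ in position $c'+1$ and a bead in
position $c$. By (ii), there is a witness of index strictly between $-c$
and $-c'$, and ($\dagger$) applies.

\medskip
\noin {\em Step 3. The simple covers which are primed or of type {\em (a)}
are all equivalent.}
Again take two, of contents $c'<c$, and undo both; their sites are
disjoint. The resulting string has a gap in position $c'+1$ and a letter
$\m$ in position $c$. By (i), there is a witness of index strictly
between $c'$ and $c$.

\medskip
\noin {\em Step 4. Joining the two families.}
If $\nu$ begins with $\m$, then the cover of type (a) lies in both
families. If one family is empty, there is nothing to prove. So assume
that $\nu$ does not begin with $\m$, and that it has both an unprimed
simple cover $\gamma$ and a primed simple cover $\be_3$. Let $c$ be the
content of $\be_3$. There are three possibilities for their sites.

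If the sites are disjoint, undo both covers. The resulting string has a
letter $\m$ in position $c$, so (i) gives a witness, and
$\be_3\approx\gamma$.

If the two covers share exactly one site, then $\nu$ contains the pattern
$\p\,0\,\m$, and they have the same box. Precede $\be_3$ by an unprimed
cover $\be_2$:
\[
\m\p\,0\ \to\ \p\m\,0\ \to\ \p\,0\,\m .
\]
The indices are $-(c-1)$ and $c$, with $c\geq 2$. The boxes are adjacent,
and (i) gives a witness. So again $\be_3\approx\gamma$.

We may now assume that every such pair $\gamma$, $\be_3$ occupies the
same two sites. Then $\nu$ has only one strictly decreasing pair of
neighbors, and
\[
\nu=0^i\,\p^a\,\m^b\,0^{k-i}\qquad\text{with } a,b\geq 1 .
\]
Undoing $\be_3$ gives the string $0^i\,\p^{a-1}\,\m\p\,\m^{b-1}\,0^{k-i}$.
If $a\geq 2$ or $b\geq 2$, this string contains a pair $\p\m$. Let
$\be_2$ be the unprimed cover at such a pair. Its content is $c-1$ or
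$c+1$, so its box is adjacent to that of $\be_3$. After undoing $\be_2$,
there is a letter $\m$ in position $c-1$ or $c$. So (i) gives a witness,
and $\be_3\approx\gamma$.

The only case left is $a=b=1$, in which $\nu$ is critical. Steps 1--3
show that $\approx$ then has at most two classes.

\medskip
\noin {\em Step 5. The critical shapes.}
Steps 1--4 complete the induction unless $\nu$ is critical. They also
show that the words which insert to a $k$-tableau with at most $2k+1$
entries form a single Knuth class. So if $\nu$ is critical, the words
which insert to $U$ form at most two Knuth classes.

Let $t$ be the largest entry of $U$, and let $U_0$ be the rest of $U$.
The shape $\mu$ of $U_0$ has at most two rows, and $\Ti_\mu$ occurs in
$\ti_{\mu_1}\ti_{\mu_2}$. By (\ref{classeq}), some word with at most one
ascent inserts to $U_0$. Its Schensted tableau has at most two columns.
Let $A$ and $B$ be these columns, read as decreasing words. Then
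$P(AB)=U_0$, and $|A|>|B|$ because $|A|+|B|$ is odd.

By Lemma \ref{tworuns} and (\ref{critical}), both $tAB$ and $AtB$ insert
to $U$. Their longest decreasing subwords have lengths $|A|+1$ and $|A|$,
respectively, so they are not Knuth equivalent. Relation (\ref{Trel})
therefore joins the two Knuth classes.
\end{proof}

\begin{example}
For $k=1$, the group $S_4$ splits into seven classes. The class of
Example \ref{ex1} has four elements and generating function
$\Ti^*_4=s_4+s_{31}$. Two classes have five elements each and generating
function $\Ti^*_{31}=s_{31}+s_{22}$. The remaining four are Knuth
classes: three with $\Ti^*_{211}=s_{211}$ and one with
$\Ti^*_{1111}=s_{1111}$.
\end{example}

\subsection{}
Relation (\ref{Trel}) implies the same relation for longer words $A$ and
$B$.

\begin{lemma}
\label{longrel}
Let $A$ and $B$ be decreasing words with $|A|+|B|\geq 2k+1$, and let $t$
exceed all their letters. Then $tABv\equiv_k AtBv$ for every $v$.
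\end{lemma}
\begin{proof}
If $|A|\leq 2k+1$, absorb the excess letters of $B$ into $v$. Otherwise,
use (\ref{Trel}) to move $t$ past the first $2k+1$ letters of $A$. Then
move it past the remaining letters of $A$ by the Knuth moves
$a\,t\,a'\to a\,a'\,t$, where $a'<a<t$.
\end{proof}

Let $\mathcal W_d$ be the set of all sequences $w=w_1\cdots w_d$ of
positive integers, with repetition allowed. Equip it with the type A
crystal operators $e_i$ and $f_i$, in the convention for which the
highest weight elements are the lattice words. The {\em odd operator} of
the queer crystal \cite{GJKKK} finds the last letter of $w$ that lies in
$\{1,2\}$, and replaces it by the other element of that set.

\begin{defn}
The {\em $k$-truncated crystal} is the graph on $\mathcal W_d$ whose
edges are all the type A edges, together with those odd edges whose
endpoints have more than $2k+1$ letters in $\{1,2\}$.
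\end{defn}

An odd edge between words with just one letter in $\{1,2\}$ is also a
type A edge. So for $k=0$ we have the components of the full queer
crystal.

For $w\in\mathcal W_d$, let $u(w)\in S_d$ be the word which lists the
positions of the letter $1$ in decreasing order, then the positions of
the letter $2$ in decreasing order, and so on. The {\em character} of a
subset of $\mathcal W_d$ is the sum of the monomials
$z_{w_1}\cdots z_{w_d}$ over its elements.

\begin{thm}
\label{crystalthm}
The connected components of the $k$-truncated crystal are the fibers of
the map $w\mapsto P(u(w))$. They are therefore indexed by the standard
$k$-tableaux with $d$ entries. A component of shape $\la$ has character
$\Ti^*_\la$. It contains exactly one element of weight $\la$, and $\la$
dominates the weights of all its elements.
\end{thm}
\begin{proof}
The word $u(w)$ is the complement of the inverse of the standardization
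of $w_d\cdots w_1$. By the Robinson--Schensted correspondence, two
elements $w$ and $w'$ lie in the same type A component if and only if
$u(w)$ and $u(w')$ are Knuth equivalent.

An odd edge moves the largest position $t$ holding a $1$ or a $2$ from
one of the first two lists to the other. So it changes $u(w)$ from $tABv$
to $AtBv$, or conversely. The edge is retained exactly when
$|A|+|B|\geq 2k+1$, and then Lemma \ref{longrel} shows that it preserves
the class of $u(w)$.

Conversely, every instance of (\ref{Trel}) in $S_d$ comes from a retained
edge. To see this, put the letter $1$ in the positions $tA$, the letter
$2$ in the positions $B$, and the letters $3,4,\ldots$ in the successive
positions listed by $v$. The first assertion now follows from Theorem
\ref{knuththm}.

The set of $w$ with $u(w)=u$ has character $L(-u\,;z)$, so the character
of a component is given by (\ref{classeq}). The last assertion restates
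the triangularity of the products $\ti_\eta$ in the basis $\Ti_\la$.
\end{proof}

Thus the character of any subset of $\mathcal W_d$ which is closed under
the retained edges is a nonnegative combination of dual theta functions.
The coefficient of $\Ti^*_\la$ counts the components of shape $\la$. We
give two applications. The first concerns the skew functions
$F^{(k)}_{\la/\mu}$ of \cite[\S 5.4]{T1}, which satisfy
\begin{equation}
\label{Feq}
\Ti_\la(x,x'\,;y)=\sum_\mu F^{(k)}_{\la/\mu}(x)\,\Ti_\mu(x'\,;y).
\end{equation}

\begin{cor}
\label{lastcor}
{\em (a)} Let $C$ be a component of shape $\mu$ in the $k$-truncated
crystal, and let $C'$ be a component of shape $\rho$ in the full queer
crystal. The coefficient of $Q_\rho$ in $F^{(k)}_{\la/\mu}$ is the number
of components of shape $\la$ in the set $CC'$ of concatenations.

\smallskip
\noin {\em (b)} Let $k\leq k'$, and let $\mu$ be $k'$-strict. In the
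corresponding theta polynomial, set $y_{k+1}=\cdots=y_{k'}=0$. The
coefficient of $\Ti_\la$ in the result is the number of classes of
$\equiv_{k'}$ of shape $\mu$ contained in any one class of $\equiv_k$ of
shape $\la$.
\end{cor}
\begin{proof}
(a) The set $CC'$ is closed under the type A edges. Consider a retained
odd edge at $ww'\in CC'$. If $w'$ has a letter in $\{1,2\}$, the edge
acts on $w'$. Otherwise it acts on $w$, which then has more than $2k+1$
such letters. So $CC'$ is a union of components, and its character is
$\Ti^*_\mu P_\rho$. Substituting (\ref{Feq}) into (\ref{cauchy}) gives
\[
\Ti^*_\mu(z)\sum_\rho Q_\rho(x)\,P_\rho(z)=
\sum_\la F^{(k)}_{\la/\mu}(x)\,\Ti^*_\la(z),
\]
and the claim follows.

(b) By Lemma \ref{longrel}, the relation $\equiv_{k'}$ refines
$\equiv_k$. Setting the extra variables to zero in (\ref{cauchy}) shows
that the desired number is the coefficient of the dual function indexed
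by $\mu$, for the parameter $k'$, in $\Ti^*_\la$. Now apply
(\ref{classeq}) for both parameters.
\end{proof}

The positivity in (a) was obtained in \cite{T1} from the theory of
Stanley symmetric functions. Part (b) computes the restriction of
Schubert classes from $\IG(m,2m+2k')$ to $\IG(m,2m+2k)$. For large $k'$
it becomes the restriction from the type A Grassmannian, for which other
rules are given in \cite{C, HKZ}.

\subsection{}
\label{final}
By (\ref{skeweq}), a rule for all the numbers $c_{\la\mu}^\nu$ would
follow from a decomposition of the marked chains from $\mu$ to $\nu$ into
sets with generating functions $\Ti^*_\la$. Theorem \ref{prodthm}
decomposes them into Knuth classes. These cannot simply be merged by
means of (\ref{Trel}), because that relation acts at the beginning of a
word. The equivalence $\equiv_k$ is preserved when letters are appended,
but not when they are prepended. Already for $k=0$ we have
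$12\equiv_0 21$, while $312$ and $321$ are inequivalent.

When $k=0$, the required decomposition is supplied by shifted jeu de
taquin. We have not found its analogue for marked chains when $k>0$.

\end{document}
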